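# The complexity of Fleming–Viot filtering: permanents, exact sampling and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papaspiliopoulos, Ruggiero and Spanò showed that the filter of a Fleming–Viot process is a finite mixture of Dirichlet processes. The mixture can have exponentially many components, so this does not give inference in polynomial time. We determine the complexity of the problem. Evaluating the likelihood or the filter mean exactly is #P-hard. Nevertheless, the posterior can be sampled exactly in expected polynomial time, and the likelihood has a fully polynomial randomized approximation scheme, for any number of types and sampling times. The reason is that the likelihood is, to any relative accuracy, the permanent of a nonnegative matrix. In contrast, under infinitely-many-sites mutation the classical coalescent likelihood of a single sample is NP-hard to approximate, even within an almost exponential factor.

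## 1. Introduction

### 1.1 The model

Let $\alpha=\theta P_0$, where $\theta>0$ and $P_0$ is a probability measure on a locally compact Polish space $\mathcal Y$. Let $\Pi_\alpha$ be the law of the Dirichlet process. Put
$$\lambda_k=k(k+\theta-1)/2,$$
and write $(x)_k$ and $x^{\underline k}$ for rising and falling factorials. For a list of points $\xi$, write $\alpha+\xi$ for $\alpha+\sum_j\delta_{\xi_j}$.

The signal $X_t$ is the stationary Fleming–Viot process with marginal law $\Pi_\alpha$ and transition function [11]
$$P_t(x,dx')=\sum_{l\ge0}q_l(t)\int x^{\otimes l}(d\xi)\,\Pi_{\alpha+\xi}(dx').\tag{1}$$
Here $q_l(t)$ is the law at time $t$ of the death process with rates $\lambda_k$ started from infinity. When $P_0$ has finite support, $X$ is a Wright–Fisher diffusion.

Given the signal, we observe independent draws $y_a\sim X_{t_a}$ at times $t_1\le\dots\le t_n$. We want the law of $X_{t_{n+1}}$ for some $t_{n+1}\ge t_n$. Equal times are allowed. Put $\Delta_a=t_{a+1}-t_a$. Let $y_1^*,\dots,y_K^*$ be the distinct observed values, called *types*, and write $y_a=y^*_{i_a}$. For $\mathbf m\in\mathbb Z_+^K$, write $\alpha+\mathbf m$ for $\alpha+\sum_i m_i\delta_{y_i^*}$.

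The main Fleming–Viot result of [20] is
$$\Pi_{\alpha+\mathbf m}P_t=\sum_{\mathbf m'\le\mathbf m}p_{\mathbf m,\mathbf m'}(t)\,\Pi_{\alpha+\mathbf m'},\tag{2}$$
where $p$ is the transition function of the chain that jumps from $\mathbf m$ to $\mathbf m-\mathbf e_i$ at rate $m_i(\theta+|\mathbf m|-1)/2$. It is stated there for nonatomic $P_0$. The general case follows by projection from $\mathcal Y\times[0,1]$.

Put $\beta_a=\theta$ if $y_a$ is the first occurrence of a value that is not an atom of $\alpha$, and $\beta_a=\alpha(\{y_a\})$ otherwise. A *history* is a sequence $M=(M_1,\dots,M_{n+1})$ in $\mathbb Z_+^K$ with $M_1=0$ and $M_{a+1}\le M_a^+:=M_a+\mathbf e_{i_a}$. Define
$$W(M)=\prod_{a=1}^n\frac{\beta_a+M_{a,i_a}}{\theta+|M_a|}\;p_{M_a^+,M_{a+1}}(\Delta_a),\qquad L=\sum_MW(M).\tag{3}$$
Alternating (2) with Bayes' rule shows that $L$ is the likelihood and that
$$\mathcal L(X_{t_{n+1}}\mid y_1,\dots,y_n)=\sum_M\pi(M)\,\Pi_{\alpha+M_{n+1}},\qquad \pi=W/L.$$
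For discrete $P_0$, the number $L$ is the probability of the data. For nonatomic $P_0$, it is the probability of the observed pattern of ties, that is, the time-series version of Ewens' sampling formula.

### 1.2 Previous results

A filter is called *computable* if its cost grows polynomially with the number of observations [4], [20, §4.1]. Computable filters are known for Wright–Fisher signals with two types [5] and with any fixed number of types [19]. For a fixed number of types, smoothing and the likelihood are treated in [17]. For Fleming–Viot signals, finite recursions are known for filtering [20], prediction [2] and smoothing [3].

These recursions run over as many as $\prod_i(n_i+1)$ components, where $n_i$ is the multiplicity of type $i$. This is polynomial for fixed $K$. In the nonparametric model, however, $K$ grows with the data and the count can reach $2^n$. Ascolani, Damato and Ruggiero [1] identify this growth as the obstacle "making exact computations quickly infeasible". Current methods use pruning or Monte Carlo approximation [1, 16, 17]. We know of no polynomial-time guarantee for unbounded $K$, and of no hardness result.

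The infinitely-many-sites model is the Fleming–Viot process used for DNA sequences [10]. Its likelihood is computed by exponential-time recursions [24] or estimated by importance sampling [12, 22]. We know of no hardness result for it either. The known hardness of maximum likelihood phylogeny (see [21]) concerns a search over tree topologies in a different model.

### 1.3 New results

The input consists of the types $i_a$ and the rational numbers $\theta$, $t_a$ and $\alpha(\{y_i^*\})$. Its *size* is its bit length plus $\theta+1/\theta+(t_{n+1}-t_1)$. An FPRAS is a randomized algorithm that achieves relative error $\varepsilon$ with probability at least $3/4$, in time polynomial in the size and $1/\varepsilon$.

A history is equivalent to its *death table* $(D_{ij})$, with columns $M_j^+-M_{j+1}$ for $j\le n$ and last column $M_{n+1}$. A *pinning* $\mathsf p$ prescribes some entries of this table. Let $Z(\mathsf p)$ be the total weight $W$ of the histories that agree with $\mathsf p$. The empty pinning gives $L$, and pinning the last column gives $L$ times a mixture weight of the filter.

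**Theorem 1 (polynomial-time inference).** *The following hold for every base measure, data set and sequence of times.*

*(a) Given $\mathsf p$ and $\varepsilon\in(0,1)$, one can construct, in deterministic time polynomial in the size and $1/\varepsilon$, a nonnegative rational matrix $A$ and a rational $\kappa>0$ such that*
$$e^{-\varepsilon}Z(\mathsf p)\le\kappa\operatorname{per}A\le e^{\varepsilon}Z(\mathsf p).$$

*(b) There is an FPRAS for the likelihood, for each mixture weight of the filter, and for the predictive probability of any further sample.*

*(c) One can sample exactly from $\pi$ in expected polynomial time, using fair coin flips.*

Part (c) selects a Dirichlet component of the filter with exactly the correct probability. Proposition 7 extends such a draw to the joint posterior of the signal at all sampling times.

**Theorem 2 (exact evaluation is hard).** *Fix a rational $\theta>0$ and a nonatomic $P_0$. Computing $L$ to a requested number of binary digits is #P-hard under polynomial-time Turing reductions. This holds with the number of digits given in unary, and with equally spaced integer sampling times given in unary. The same is true of the filter mean $E[X_{t_n}(\{y_i^*\})\mid y_1,\dots,y_n]$.*

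So, unless FP = #P, the filter is not computable in any parametrisation from which its mean can be evaluated in polynomial time.

**Theorem 3 (infinitely many sites).** *Fix a rational $\theta>0$ and $\varepsilon\in(0,1)$. Consider $n$ sequences with $S$ segregating sites and known ancestral states, sampled at one time under the infinitely-many-sites model. It is NP-hard to approximate their likelihood within a factor $\exp((nS)^{1-\varepsilon})$. Unless NP = RP, no polynomial-time algorithm samples the posterior genealogy, with its coalescence times, within total variation distance $1/2$. Both statements hold even when the data determine the tree topology.*

The other model in [20], the Dawson–Watanabe process, is exactly computable in polynomial time for an elementary reason (Proposition 9).

These are worst-case results. The polynomials in Theorem 1 have high degree, and we do not claim that the algorithm is practical as it stands.

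## 2. A particle formula

Attach to observation $a$ a particle of type $i_a$, born at time $t_a$ and dying at a time $\zeta_a>t_a$. Simultaneous births are ordered by index. Let $N(t)$ be the number of living particles.

*Gap* $j$ is the interval $(t_j,t_{j+1}]$, and gap $n+1$ is $(t_{n+1},\infty)$. The death times determine a history $M(\zeta)$, in which $M_{a,i}$ counts the particles $b<a$ of type $i$ that die in gap $a$ or later. Thus $D_{ij}$ is the number of deaths of type $i$ in gap $j$.

**Lemma 4.**
$$W(M)=2^{-n}\prod_{a=1}^n(\beta_a+M_{a,i_a})\int_{\{M(\zeta)=M\}}\exp\Big(-\int\lambda_{N(t)}\,dt\Big)\,d\zeta.\tag{4}$$

*Proof.* Let each living particle die at rate $(\theta+N-1)/2$. The probability of the history $M$ is then $\prod_a p_{M_a^+,M_{a+1}}(\Delta_a)$, and $\zeta$ has density
$$\prod_a\frac{\theta+N(\zeta_a-)-1}{2}\,\exp\Big(-\int\lambda_{N(t)}\,dt\Big).$$
The path $N$ starts and ends at $0$, so it steps from $k$ to $k+1$ as often as from $k+1$ to $k$. Hence $\prod_a(\theta+N(\zeta_a-)-1)=\prod_a(\theta+|M_a|)$. This cancels the denominators in (3). ∎

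In (4), different types interact only through a Gaussian function of the total count. We will produce both this interaction and the factors $\beta_a+M_{a,i_a}$ by counting flows.

## 3. The likelihood as a permanent

### 3.1 Two lemmas

A *network* is a loopless directed multigraph with integer supplies $b_v$ summing to zero. Each arc has a nonnegative rational weight when used, and another when unused. Both weights are $1$ unless stated otherwise, and "weight" alone means the weight when used.

A *flow* is a set of used arcs for which out-degree minus in-degree equals $b_v$ at every vertex $v$. Its weight is the product of the applicable weights of all arcs. The following reduction is standard; compare [18] and [14, §8].

**Lemma 5.** *The total weight of all flows is an explicit positive multiple of the permanent of a nonnegative matrix with one row per arc.*

*Proof.* Assign each used arc to its tail and each unused arc to its head. The flow condition says that $v$ receives exactly $c_v=b_v+\operatorname{indeg}(v)$ arcs. If some $c_v<0$, there is no flow and we take the zero matrix.

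Otherwise create $c_v$ columns for each vertex $v$. In the row of an arc, put its used weight in the columns of its tail, its unused weight in the columns of its head, and zero elsewhere. The matrix is square, and its permanent is $\prod_vc_v!$ times the total weight of flows. ∎

Put $\Lambda=n+\theta$. For an integer $R\ge2\Lambda$, let $\rho=1-(\theta-1)/R$. An *$R$-link* from one vertex to another consists of $R$ forward arcs of weight $\rho$ and $R$ backward arcs of weight $1/\rho$.

**Lemma 6.** *For $0\le N\le n$, the total weight of the ways to send net flow $N$ through an $R$-link is*
$$\binom{2R}{R}\exp\Big(-\frac{2\lambda_N}{R}+O\Big(\frac{\Lambda^3}{R^2}\Big)\Big),$$
*with an absolute implied constant.*

*Proof.* The weight is
$$\rho^N\sum_k\binom R{k+N}\binom Rk=\rho^N\binom{2R}{R+N}=\binom{2R}R\,\rho^N\prod_{k=1}^N\frac{R-k+1}{R+k}.$$
The logarithm of the last product is $-N^2/R+O(\Lambda^3/R^2)$. Also $N\log\rho=-N(\theta-1)/R+O(\Lambda^3/R^2)$. ∎

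### 3.2 Proof of Theorem 1(a) and (b)

**Step 1: discretise time.** Choose an integer $T$ of polynomial magnitude with $ne^{-\theta T/2}\le\varepsilon/4$. Replace gap $n+1$ by $(t_{n+1},t_{n+1}+T]$ and set $\Delta_{n+1}=T$. In the process of Lemma 4 every particle dies at rate at least $\theta/2$. By the Markov property at $t_{n+1}$, the truncation multiplies each $W(M)$ by a factor in $[1-\varepsilon/4,1]$.

Put $H=1+\max_j\Delta_j$ and $Q=\lceil C\Lambda^4H^2/\varepsilon\rceil$, where $C$ is a large absolute constant. Cut each gap into $Q$ equal cells, and number all cells $s=1,\dots,(n+1)Q$ in order. Cell $s$ lies in gap $j(s)=\lceil s/Q\rceil$ and has length $h_s=\Delta_{j(s)}/Q$, which may be zero.

Let $\sigma(a)$ be the cell in which particle $a$ dies, so that $j(\sigma(a))\ge a$. The number of particles alive at the start of cell $s$ is
$$N_s=\#\{a\le j(s):\sigma(a)\ge s\}.$$
Each death changes $\lambda_N$ by at most $\Lambda$. Therefore $\int\lambda_{N(t)}dt$ differs from $\sum_sh_s\lambda_{N_s}$ by at most $n\Lambda H/Q$. By (4), $Z(\mathsf p)$ is within a factor $e^{\pm\varepsilon/2}$ of
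$$\sum_{\sigma\text{ agreeing with }\mathsf p}\ \prod_a\frac{h_{\sigma(a)}}2\,(\beta_a+M_{a,i_a})\ \prod_se^{-h_s\lambda_{N_s}}.\tag{5}$$

We first build a network for the empty pinning.

**Step 2: the particle part.** Create vertices $z_0,\dots,z_{(n+1)Q}$. For each observation $a$, create:

- a vertex $u_a$ with supply $1$;
- a *relay* arc $v_a^-\to v_a^+$ between two vertices of supply $0$, with weight $1$ when used and $\beta_a$ when unused.

From each of $u_b$ and $v_b^+$, draw:

- an arc to $v_a^-$ for every $a>b$ with $i_a=i_b$;
- an *exit* arc of weight $h_s/2$ to $z_s$ for every cell $s$ with $j(s)\ge b$.

This part is acyclic, and each of its $u$ and $v$ vertices carries at most one unit. A flow therefore splits uniquely into $n$ paths. The path from $u_b$ passes through relays of type $i_b$ in increasing order and exits to some $z_{\sigma(b)}$.

Fix $\sigma$. Relay $a$ is either unused, or used by one particle $b<a$ of the same type with $j(\sigma(b))\ge a$. There are $M_{a,i_a}$ such particles. Every combination of these choices gives exactly one system of paths. So the total weight for this $\sigma$ is the first product in (5).

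**Step 3: the time line.** For $a=1,\dots,n$, give $z_{(a-1)Q}$ supply $-1$. Give the other vertices $z_s$ supply $0$. Join $z_s$ to $z_{s-1}$ by an $R_s$-link, where
$$R_s=\lceil2/(h_s+Q^{-2})\rceil.$$
Given $\sigma$, flow conservation on the time line says precisely that the net flow through link $s$ is
$$\#\{a:\sigma(a)\ge s\}-\#\{a:a>j(s)\}=N_s.$$

We have $2Q/H\le R_s\le2Q^2$ and $|2/R_s-h_s|\le2H^2/Q^2$. By Lemma 6, link $s$ contributes
$$\binom{2R_s}{R_s}\exp\big(-h_s\lambda_{N_s}+O(\Lambda^3H^2/Q^2)\big).$$
Over all $(n+1)Q$ links the error in the exponent is $O(\Lambda^4H^2/Q)$, which is at most $\varepsilon/2$ for large $C$. Thus the total weight of flows, divided by $\prod_s\binom{2R_s}{R_s}$, is within a factor $e^{\pm\varepsilon/2}$ of (5).

**Step 4: pinnings.** To impose $D_{ij}=k$, make two changes.

- Create a vertex of supply $-k$. For each $u_b$ and $v_b^+$ with $i_b=i$ and $b\le j$, replace its exit arcs into gap $j$ by a single arc to the new vertex.
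- Create $k$ vertices of supply $1$, each with an arc of weight $h_s/2$ to every $z_s$ with $j(s)=j$.

Exactly $k$ particles of type $i$ must now die in gap $j$. Pair them, in increasing order, with the $k$ new sources, which select their cells. This reproduces exactly the terms with $D_{ij}=k$.

The network has polynomial size, so Lemma 5 proves (a).

Jerrum, Sinclair and Vigoda [14] proved that the permanent of a nonnegative matrix has an FPRAS; see [6] for a faster one. Hence so does every $Z(\mathsf p)$. Mixture weights are ratios $Z(\mathsf p)/L$, and predictive probabilities are ratios of two likelihoods. This proves (b). ∎

## 4. Exact sampling

### 4.1 Proof of Theorem 1(c)

We combine the rejection sampler of Jerrum, Valiant and Vazirani [15] with an idea of Göbel, Liu, Manurangsi and Pappik [8]: an exponentially small error can be removed by an exponentially slow computation that is run with exponentially small probability.

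Write a death table as a string of length $r=K(n+1)$ over $\{0,\dots,n\}$. A prefix $w$ of such a string is a pinning. Let $\Omega=\{M:W(M)>0\}$. We use three facts.

1. Whether $Z(w)>0$ can be decided in polynomial time, by (a) and a test for a perfect matching. In particular, we can find an element of $\Omega$.
2. By (3) and (4), $2^{-\mathrm{poly}}\le W(M)\le L\le1$ on $\Omega$. Each $p_{\mathbf m,\mathbf m'}(t)$ is an explicit rational combination of the numbers $e^{-\lambda_kt}$ [20]. So $W(M)$ can be computed to $b$ significant bits in time polynomial in the size and $b$.
3. If $Z(w)>0$, there is a positive rational estimator that is within a factor $e^{\pm1/r}$ of $Z(w)$ with probability at least $3/4$. It uses at most $B$ steps and random bits, where $B$ is polynomial in the size.

**An almost exact sampler.** Let $k$ be odd. Every estimate below is the median of $k$ fresh runs of the estimator in fact 3. It misses the stated accuracy with probability at most $e^{-k/8}$. Let $\widetilde W$ be a deterministic rational approximation of $W$ with relative error at most $2^{-k}$.

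One *trial* proceeds as follows. Compute an estimate $\widehat L$ of $L$. Build a table symbol by symbol, extending the prefix $w$ by $x$ with probability proportional to an estimate of $Z(wx)$. Extensions with $Z(wx)=0$ are omitted. Let $M$ be the result and let $q$ be the product of the probabilities used. Accept $M$ with probability
$$\min\{1,\ \widetilde W(M)/(100\,\widehat Lq)\}.$$
Run up to $k$ trials and return the first accepted history. If none is accepted, return a fixed element of $\Omega$. Call the output law $\mu_k$.

Compare this with an ideal version in which each inaccurate estimate is replaced by the true value. There $q\ge e^{-2}W(M)/L$ and $e^{-1}L\le\widehat L\le eL$, so the minimum is always attained by its second term. An ideal trial therefore returns $M$ with probability $\widetilde W(M)\,E[1/(100\widehat L)]$. This is proportional to $\widetilde W(M)$, and its sum over $M$ is at least $1/(200e)$. Coupling the two versions gives
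$$\|\mu_k-\pi\|_{TV}=O(rnk\,e^{-ck})\tag{6}$$
for an absolute constant $c>0$.

**Computing its law.** A trial uses at most $r(n+1)+1$ medians. Each median takes at most $2^B$ values, whatever $k$ is. Their probabilities are binomial sums, computable from the law of one run.

By enumeration, there is thus a polynomial $B'$, *independent of $k$*, such that the distribution functions of $\mu_k$ and $\pi$ on $\Omega$ can be computed to $b$ bits in time $2^{B'}(k+b)^{O(1)}$.

**The correction.** Put $\gamma=2^{-B'}$. By (6) and fact 2, some polynomially large $k$ gives $\mu_k\le(1+\gamma)\pi$ pointwise. Then
$$\nu=\frac{\pi-(1-\gamma)\mu_k}{\gamma}$$
is a probability distribution. With probability $1-\gamma$, sample from $\mu_k$. With probability $\gamma$, sample from $\nu$. The output has law exactly $\pi$.

To sample from $\nu$, invert its distribution function at a uniform random number, adding digits until the outcome is decided. The probability that $b$ digits do not suffice is $O(|\Omega|2^{-b})$. This branch therefore has expected cost $2^{B'}\cdot\mathrm{poly}$, and it is taken with probability $2^{-B'}$. All other random choices have rational probabilities, and can be made exactly from fair bits in expected polynomial time. ∎

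### 4.2 The whole trajectory

**Proposition 7.** *The following procedure generates the joint posterior law of $(X_{t_1},\dots,X_{t_{n+1}})$. Draw $M\sim\pi$ and $X_{t_{n+1}}\sim\Pi_{\alpha+M_{n+1}}$. Then take $a=n,\dots,1$ in turn. If $\Delta_a=0$, set $X_{t_a}=X_{t_{a+1}}$. Otherwise put $k=|M_a^+|$ and $s=|M_{a+1}|$, and:*

1. *draw an integer $l\ge s$ with probability proportional to*
$$g_{k,s}(l)=q_l(\Delta_a)\,l^{\underline s}\,(\theta+s)_{l-s}\big/(\theta+k)_l\,;$$
2. *draw a list $\xi$ of $l-s$ independent points from $X_{t_{a+1}}$;*
3. *draw $X_{t_a}\sim\Pi_{\alpha+M_a^++M_{a+1}+\xi}$.*

Given $M$, this needs only Dirichlet processes and one scalar draw per gap. For simulation with the coefficients $q_l$, see [13].

*Proof.* For a finite measure $\gamma$, let $\gamma^{[l]}(d\xi)=\prod_{j\le l}(\gamma+\sum_{i<j}\delta_{\xi_i})(d\xi_j)$ be the unnormalised Pólya urn law. Conjugacy reads
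$$(|\gamma|)_l\,\Pi_\gamma(dx)\,x^{\otimes l}(d\xi)=\gamma^{[l]}(d\xi)\,\Pi_{\gamma+\xi}(dx).$$
For a list $z=(z_1,\dots,z_k)$ and a symmetric function $f$,
$$\int f\,d(\alpha+z)^{[l]}=\sum_{S\subseteq[k]}l^{\underline{|S|}}\int f(z_S,\xi)\,(\alpha+z_S)^{[l-|S|]}(d\xi).$$
To see this, let $S$ index the points $z_i$ that have descendants in the urn. A family of $j\ge1$ descendants has weight $j!=j\cdot(j-1)!$. This corresponds to marking one member and leaving a family of size $j-1$.

Apply (1), conjugacy, this identity, and conjugacy again. The result is
$$\Pi_{\alpha+z}(dx)P_{\Delta_a}(x,dx')=\sum_S\Pi_{\alpha+z_S}(dx')\sum_lg_{k,|S|}(l)\int x'^{\otimes(l-|S|)}(d\xi)\,\Pi_{\alpha+z+z_S+\xi}(dx).$$
Integrate out $x$ and compare with (2) for distinct $z_i$ and nonatomic $\alpha$, where the components are mutually singular. This shows that $\sum_lg_{k,s}(l)$ is the probability that the survivors among $k$ particles form a given set of size $s$.

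The last display is therefore (2) together with the stated backward kernel. Apply it in each gap, alternating with Bayes' rule. ∎

## 5. Exact evaluation is #P-hard

We prove Theorem 2 by interpolation, reducing from the permanent of an $m\times m$ zero–one matrix $C$. That problem is #P-hard by Valiant's theorem [23].

### 5.1 An expansion of the likelihood

Suppose the observations come in batches at times $0,\tau,\dots,J\tau$. In this section, gap $j$ is the interval between batches $j$ and $j+1$. Integrate (4) over the death times for each order of births and deaths. This writes $L$ as a sum, over these orders, of products of the following factors.

- A birth contributes $\theta$ if its type is new. Otherwise it contributes the number of living particles of its type.
- A death before the last batch contributes $1/2$ for each choice of the dying particle.
- A gap in which the total count visits the set of levels $I$ contributes the convolution of exponentials
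$$\sum_{h\in I}e^{-\lambda_h\tau}\prod_{g\in I\setminus\{h\}}(\lambda_g-\lambda_h)^{-1}.\tag{7}$$
- If $N$ particles are alive just after the last batch, their deaths contribute $N!\,2^{-N}/(\lambda_1\cdots\lambda_N)=1/(\theta)_N$ in total.

Expanding (7) *selects* one level in each gap. Hence
$$L(\tau)=\sum_Ec_E\,e^{-E\tau},$$
where $E$ is the sum of $\lambda_h$ over the selected levels and $c_E$ does not depend on $\tau$.

If $w$ is the denominator of $\theta$, then $E\in(2w)^{-1}\mathbb Z\cap[0,J\lambda_n]$. This set has polynomial cardinality $U$. All the $c_E$ can therefore be recovered from $L(1),\dots,L(U)$ by solving a Vandermonde system.

### 5.2 The data

Take integers $z\in[m,3m]$ and $B\in[3m^2+2,4m^2+2]$. Put
$$A_{is}=1+C_{is}+zs,\qquad J=2m+1,\qquad c=\lfloor\theta/2\rfloor,\qquad b=J(mB+1)^2+c.$$
Then $m<A_{i1}\le\dots\le A_{im}\le B$. The data are as follows.

- There are $m$ *main* types, which occur only in odd-numbered batches. For $s\le m$, the first $2s-1$ batches contain $A_{is}$ copies of main type $i$ in total. The first $J$ batches contain $B$ copies.
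- Each batch $j\le J$ is padded with distinct new *filler* types, so that the first $j$ batches contain $n_j=jb-c+\lfloor j/2\rfloor$ observations.
- The last batch contains a second copy of every filler, and $u=m(B-1)$ further distinct new types.

A filler particle cannot die before the last batch, since its second copy would then contribute the factor $0$. So at most $mB$ particles die before the last batch, and all are of main type.

### 5.3 Isolating one term

Put $h_j=jb-c$ and $E^*=\sum_{j=1}^J\lambda_{h_j}$. We claim that the exponent $E^*$ arises only by selecting level $h_j$ in each gap $j$.

Write the selected level as $h_j+v_j$, so that $|v_j|\le mB$. Put $\eta=\theta-1-2c\in[-1,1)$. Then
$$2(E-E^*)=2b\sum_jjv_j+\sum_jv_j(v_j+\eta).$$
Each term of the second sum is nonnegative, and that sum is less than $2b$. If $E=E^*$, both sums must therefore vanish. The second forces $v_j\in\{0,1\}$, and the first then forces every $v_j=0$. This proves the claim.

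Let $\nu_j$ be the number of deaths in gaps $1,\dots,j$. Gap $j$ visits level $h_j$ exactly when $\nu_{j-1}\le\lfloor j/2\rfloor\le\nu_j$. These conditions together are equivalent to $\nu_{2s}=s$ for $s=1,\dots,m$. So exactly one particle dies between batches $2s-1$ and $2s+1$. The coefficient $c_{E^*}$ now splits into three parts.

**The gap in which death $s$ occurs.** It occurs in gap $2s-1$ or in gap $2s$. Batch $2s$ contains only fillers, so this choice affects only the factors (7). Including the factor $1/2$, the two options sum to
$$\kappa_s=\frac12\Big(\frac1{h_{2s}+\theta/2}-\frac1{h_{2s-1}-1+\theta/2}\Big)\ne0.$$

**The last gap.** It starts at level $h=h_J$, with $u$ main particles alive. The last batch has $h$ observations, none of main type. Put $y=2h+\theta-2$. Summing over the number $k$ of deaths in this gap gives
$$\kappa_0=\sum_{k=0}^u\frac{2^{-k}u^{\underline k}}{(\theta)_{2h-k}\prod_{i=1}^k(\lambda_{h-i}-\lambda_h)}.$$
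Since $\lambda_{h-i}-\lambda_h=-i(y+1-i)/2$,
$$\kappa_0=\frac1{(\theta)_{2h}}\sum_{k=0}^u(-1)^k\binom uk\frac{y+1}{y+1-k}=\frac{(-1)^u\,u!}{(\theta)_{2h}\,y^{\underline u}}\ne0.$$

**The types of the first $m$ deaths.** Let $f(s)$ be the type of death $s$, and let $r_i=|f^{-1}(i)|$. Just before death $s$, the number of living particles of its type is
$$x_s=A_{f(s),s}-\#\{s'<s:f(s')=f(s)\}\ge2.$$
There are $x_s$ choices of the dying particle.

Up to batch $J$, the count of type $i$ travels from $1$ to $B-r_i$, and each step from $g$ to $g+1$ has weight $g$. Each step down from $x_s$ requires one extra step up from $x_s-1$. The births of type $i$ therefore contribute $\theta\,(B-1-r_i)!\prod_{s:f(s)=i}(x_s-1)$. Every other type contributes $\theta$.

Combining the three parts,
$$c_{E^*}=\theta^K\,((B-1-m)!)^m\,\kappa_0\kappa_1\cdots\kappa_m\;P(z,B),$$
where
$$P(z,B)=\sum_{f:[m]\to[m]}\ \prod_{s=1}^mx_s(x_s-1)\ \prod_{i=1}^m(B-1-r_i)^{\underline{m-r_i}}.$$

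### 5.4 Recovering the permanent

The polynomial $P$ has degree at most $2m$ in $z$ and at most $m^2$ in $B$. Its values on our grid therefore determine $P(0,1)$.

At $B=1$, the last product vanishes whenever some $r_i=0$. Only permutations $f$ remain. For these, $x_s(x_s-1)=2C_{f(s),s}$ at $z=0$. Hence
$$P(0,1)=\big(2\,(m-1)!\big)^m\operatorname{per}C.$$

We have expressed $\operatorname{per}C$ as a linear combination of polynomially many likelihoods, each for data of polynomial size. The Vandermonde nodes $e^{-E}$ are at least $2^{-\mathrm{poly}(m)}$ from each other and from $0$. The other multipliers are rationals of polynomial bit length. So the coefficients have magnitude at most $2^{\mathrm{poly}(m)}$ and are computable to polynomially many digits in polynomial time. Polynomially many digits of each likelihood thus determine the integer $\operatorname{per}C$.

Finally, $L$ is a product of one-step predictive probabilities. The probability that observation $a+1$ equals an earlier value $y$ is
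$$e^{-\theta\Delta_a/2}\,E[X_{t_a}(\{y\})\mid y_1,\dots,y_a].$$
The probability of a new value is one minus the sum of these. So the filter mean is #P-hard as well. ∎

## 6. Infinitely many sites

We prove Theorem 3. This section is independent of the preceding ones, and implied constants depend only on $\theta$.

The genealogy of the $n$ sequences is Kingman's coalescent. Mutations fall on its branches at rate $\theta/2$, each at a new site. The data record, for each set of sequences, the number of sites at which exactly that set carries the mutation. The likelihood $L_{\rm sites}$ is the probability of these counts. Other labelling conventions change it by explicit factors.

Fix a rooted binary tree on the $n$ sequences, and take data with $k_e\ge1$ mutations on every branch $e$. These data force the topology. Let $x_v$ be the height of internal node $v$, with the leaves at height $0$. Let $\ell_e(x)$ be the length of branch $e$, and let $\mathcal C$ be the cone on which all $\ell_e\ge0$.

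With $N$ lineages present, coalescences and mutations occur at total rate $\lambda_N$. Therefore
$$L_{\rm sites}=\prod_e\frac{(\theta/2)^{k_e}}{k_e!}\cdot I,\qquad I=\int_{\mathcal C}\prod_e\ell_e^{k_e}\;e^{-\Phi(x)}\,dx,$$
where $\Phi=\int_0^{x_{\rm root}}\lambda_{N(t)}\,dt$ and $N(t)=1+\#\{v:x_v>t\}$. Since $\lambda_{R+1}=\binom R2+(1+\theta/2)R+\theta/2$,
$$\Phi(x)=\sum_{\{u,v\}}\min(x_u,x_v)+\Big(1+\frac\theta2\Big)\sum_vx_v+\frac\theta2\,x_{\rm root}.\tag{8}$$
The first sum is over pairs of distinct internal nodes. The function $\Phi$ is monotone and homogeneous of degree one. Raising every node by $t$ raises it by $t\lambda_n$.

### 6.1 From integration to maximisation

Choose weights $a_e\ge0$ with $A=\sum_ea_e\ge2$. Set $k_e=\kappa a_e+1$, where $\kappa$ is a positive integer that makes all these numbers integers. With the convention $0\log0=0$, define
$$F_\kappa=\kappa\sum_ea_e\log\ell_e-\Phi,\qquad F=F_1.$$
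Let $F_\kappa^*$ and $F^*$ be their maxima on $\mathcal C$. By homogeneity, $F_\kappa^*=\kappa F^*+\kappa A\log\kappa$.

**Lemma 8.** *Put $\mathcal E=n^3+n\log(\kappa A)$. Then $\log I=F_\kappa^*+O(\mathcal E)$. The posterior probability that $F_\kappa(x)<F_\kappa^*-t$ is at most $\exp(-t/2+O(\mathcal E))$.*

*Proof.* The integrand of $I$ is $e^{F_\kappa}\prod_e\ell_e$. Let $g_v$ be the largest number of branches on a path from $v$ down to a leaf. Starting from a maximiser of $F_\kappa$, raise each node $v$ by an amount in $[2g_v,2g_v+1]$. Every branch grows by at least $1$, and $\Phi$ grows by at most $2n\lambda_n$. These points form a box of volume $1$, so $\log I\ge F_\kappa^*-2n\lambda_n$.

For the upper bound, put $\eta=1/(\kappa A+1)$. The inequality $F_\kappa((1-\eta)x)\le F_\kappa^*$ gives
$$F_\kappa(x)\le F_\kappa^*+1-\eta\,\Phi(x).$$
Since $\prod_e\ell_e\le\prod_vx_v^2$ and $\Phi\ge\sum_vx_v$, we get $I\le e^{F_\kappa^*+1}(2/\eta^3)^{n-1}$.

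For the last assertion, average the displayed bound with $F_\kappa<F_\kappa^*-t$ and integrate in the same way. ∎

### 6.2 The construction

For a graph $\mathsf G$, let $b(\mathsf G)$ be the largest number of vertices in an induced bipartite subgraph. Computing it is NP-hard for cubic graphs [7]. It equals the maximum, over orientations of $\mathsf G$, of the number of sources plus the number of sinks. Indeed, the sources and the sinks form disjoint independent sets, and any two disjoint independent sets can be made sources and sinks.

Let $\mathsf G$ be cubic, with $p$ vertices and with edges numbered $1,\dots,m$. We may assume that $m$ is large. Let $j_{i1}<j_{i2}<j_{i3}$ be the edges at vertex $i$. Build a tree from two kinds of pieces.

- *Gadget $i$* is a four-leaf caterpillar with internal nodes $(i,1),(i,2),(i,3)$ from bottom to top. Call these nodes *low*. Put $\ell_{ir}=x_{ir}-x_{i,r-1}$, where $x_{i0}=0$.
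- The *spine* is a caterpillar with $m^5$ internal nodes. Its bottom node, of height $x_0$, has two leaves as children. Of its other leaves, $p$ are replaced by the gadgets.

Thus $n=m^5+1+3p$. Each edge $j$ of $\mathsf G$ corresponds to the two low nodes with $j_{ir}=j$. We choose the weights so that these two nodes have almost the same height. Their order will encode the direction of the edge.

Put $c=m^5+1+\theta/2$, and define the reference values
$$x^0_{ir}=m^3+j_{ir},\qquad c^0_{ir}=c+2(m-j_{ir})+\tfrac12,\qquad\tau^0_{ir}=\sum_{s\ge r}c^0_{is}.$$
Let $\ell^0_{ir}$ be the lengths at $x^0$. Assign the weights as follows.

- The branch of length $\ell_{ir}$ has weight $a_{ir}=\tau^0_{ir}\ell^0_{ir}$. For $r=1$ this is one of the two leaf branches below $(i,1)$.
- One leaf branch below the bottom spine node has weight $a_0=1+\lceil\lambda_n\max_i\sum_ra_{ir}\rceil$.
- All other branches have weight $0$.

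The weights are polynomially bounded in $m$ and have bounded denominators.

### 6.3 Computing $F^*$

**Step 1: the spine separates from the gadgets.** Let $\mathcal C'\supseteq\mathcal C$ be the cone obtained by dropping the constraints on the branches that join gadgets to the spine. These branches have weight $0$, so $F$ extends to $\mathcal C'$ through (8), and it attains its maximum there.

At a maximiser, shrinking the heights in gadget $i$ by a common factor cannot increase $F$. This gives $x_{i3}\le\sum_ra_{ir}$. Raising the whole spine cannot increase $F$ either, which gives $a_0/x_0\le\lambda_n$. By the choice of $a_0$, every low node lies below every spine node. In particular the maximiser belongs to $\mathcal C$.

Now replace $\min(x_u,x_v)$ by $x_v$ whenever $u$ is on the spine and $v$ is low. This can only decrease $F$, and it changes nothing at the maximiser. So it preserves the maximum over $\mathcal C'$, and the problem splits in two. The spine part is maximised when all spine nodes have the same height. Hence
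$$F^*=a_0\log(a_0/\lambda_{m^5+1})-a_0+\max F_{\rm low},$$
where, with sums over low nodes,
$$F_{\rm low}=\sum_{i,r}a_{ir}\log\ell_{ir}-c\sum_vx_v-\sum_{\{u,v\}}\min(x_u,x_v).$$

**Step 2: maximise over orders.** For a total order $\omega$ of the $2m$ low nodes, put
$$c_v^\omega=c+\#\{u:u\text{ is above }v\text{ in }\omega\},\qquad\tau_{ir}^\omega=\sum_{s\ge r}c_{is}^\omega.$$
Then
$$c\sum_vx_v+\sum_{\{u,v\}}\min(x_u,x_v)\le\sum_vc_v^\omega x_v=\sum_{i,r}\tau_{ir}^\omega\ell_{ir},$$
with equality exactly when $x$ is nondecreasing along $\omega$. Maximising over each $\ell_{ir}$ separately gives
$$\max F_{\rm low}=\max_\omega V(\omega),\qquad V(\omega)=\sum_{i,r}a_{ir}\Big(\log\frac{a_{ir}}{\tau^\omega_{ir}}-1\Big).$$
The point $x^\omega$ corresponding to $V(\omega)$ has lengths $\ell^0_{ir}\tau^0_{ir}/\tau_{ir}^\omega$.

If $\omega$ is optimal, then $x^\omega$ is nondecreasing along $\omega$, since otherwise $F_{\rm low}(x^\omega)>V(\omega)$. For every $\omega$ we have $|\tau^0_{ir}/\tau^\omega_{ir}-1|\le2m^{-4}$, so
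$$|x_v^\omega-x_v^0|\le2m^{-4}(m^3+m)<\tfrac12.$$
An optimal order therefore sorts the low nodes by edge number.

Orders of this kind correspond exactly to orientations of $\mathsf G$: direct each edge away from the vertex whose node is the lower of the pair. For such an order, $c^\omega_v-c^0_v$ is $+\frac12$ at the lower node of each pair and $-\frac12$ at the upper node.

**Step 3: expand.** For such an order put $\delta_{ir}=\tau^\omega_{ir}-\tau^0_{ir}$, so that $|\delta_{ir}|\le3/2$. With $V^0=\sum a_{ir}(\log\ell^0_{ir}-1)$, Taylor's formula gives
$$V(\omega)=V^0-\sum_{i,r}\ell^0_{ir}\delta_{ir}+\sum_{i,r}\frac{\ell^0_{ir}}{2\tau^0_{ir}}\,\delta_{ir}^2+O(m^{-6}).$$
The linear sum equals $\sum_vx_v^0(c_v^\omega-c_v^0)$. It vanishes, because paired nodes have the same $x^0$ and opposite signs.

In the quadratic sum, the coefficient is $1/(6m^2)+O(m^{-4})$ for $r=1$, and $O(m^{-4})$ for $r=2,3$. Moreover, $\delta_{i1}$ is half of the out-degree minus the in-degree of $i$. So $\delta_{i1}^2=9/4$ if $i$ is a source or a sink, and $\delta_{i1}^2=1/4$ otherwise. Maximising over orientations yields
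$$F^*=F^0+\frac{b(\mathsf G)}{3m^2}+O(m^{-3}),\tag{9}$$
where $F^0=a_0\log(a_0/\lambda_{m^5+1})-a_0+V^0+p/(24m^2)$ is explicit.

### 6.4 Conclusion

The number of sites is $S=\kappa A+2n-2$, and $n$ and $A$ are polynomial in $m$. Take $\kappa$ to be the common denominator of the weights times a sufficiently large fixed power of $m$. The data then have polynomial size, and
$$\mathcal E+(nS)^{1-\varepsilon}=o(\kappa m^{-3}).$$
By Lemma 8, an approximation of $L_{\rm sites}$ within a factor $\exp((nS)^{1-\varepsilon})$ gives $F^*$ to within $o(m^{-3})$. By (9), this determines the integer $b(\mathsf G)$. This proves the first assertion.

By Lemma 8, a posterior draw satisfies $F_\kappa(x)\ge F_\kappa^*-\kappa m^{-3}$ with probability $1-o(1)$. A sampler within total variation distance $1/2$ produces such a point with probability at least $1/3$. The integer parts of the heights suffice, because replacing $x_v$ by $\lfloor x_v\rfloor+2g_v$ shortens no branch and lowers $F_\kappa$ by at most $2n\lambda_n$.

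Evaluating $F_\kappa$ at the resulting point gives a lower bound on $F^*$ that is always valid, and is accurate to $O(m^{-3})$ with probability at least $1/3$. By (9), deciding whether $b(\mathsf G)\ge k$ is then in RP. ∎

## 7. The Dawson–Watanabe filter

In the second model of [20], the signal is a Dawson–Watanabe process and each sample is a Poisson process whose intensity is the current state. The filter is a finite mixture $\sum_{\mathbf m}w(\mathbf m)\,\Gamma^{b}_{\alpha+\mathbf m}$ of laws of gamma random measures, with a common, explicitly computable rate $b$.

**Proposition 9.** *The weights factorise as $w(\mathbf m)=\prod_iw_i(m_i)$. The filter can therefore be computed with $O(n^2)$ arithmetic operations per sampling time.*

*Proof.* We use induction on the sampling times. Prediction thins the coordinates $m_i$ independently and binomially [20, §4.3], which preserves product form.

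Now take a new sample containing $k_i$ copies of each previously seen type $i$. Under $\Gamma^b_{\alpha+\mathbf m}$, its likelihood depends on $\mathbf m$ only through
$$\prod_i\Big(\frac b{b+1}\Big)^{m_i}\big(\alpha(\{y_i^*\})+m_i\big)_{k_i}.$$
The update multiplies $w$ by this product and shifts each $m_i$ by $k_i$. New types enter with deterministic counts. So product form is preserved again. Updating $w_i$ costs $O(n_i^2)$ operations, and $\sum_in_i^2\le n^2$. ∎

The two conjugate models of [20] thus have different complexity. In the Fleming–Viot case, the quadratic rate $\lambda_N$ of Kingman's coalescent [9] couples the types. This coupling makes exact evaluation #P-hard, but it still allows exact sampling in expected polynomial time.
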